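\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\newcommand{\gst}{\gamma^{\mathrm{st}}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator*{\E}{\mathbb E}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\imb}{imb}

\title{Optimal Approximation in the Value Oracle Model\\ via Polymorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brown-Cohen and Raghavendra showed that a bounded function on $[q]^n$, given by a value oracle, can be minimized to any additive error if it admits a fractional polymorphism that is measure preserving and transitive symmetric.

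We drop both hypotheses and determine the best error that can then be achieved. For every fractional polymorphism, of any arity, we define a threshold and give a polynomial-time algorithm whose error is arbitrarily close to it. Any smaller error requires exponentially many queries. For arbitrary polymorphisms, these matching bounds hold when the oracle may carry an arbitrarily small Lipschitz perturbation. For exact oracles, we prove matching bounds whenever the polymorphism is measure preserving or satisfies a regularity condition. Some such condition is necessary unless $\mathsf{NP}=\mathsf{RP}$.

We also compute the threshold in two cases. It is $0$ or $1$ for measure preserving polymorphisms, and it is $(k-2)/(2k-2)$ for $k$-submodular functions.
\end{abstract}

\tableofcontents

\section{Introduction}

The difficulty of minimizing an explicit sum of local cost functions is well understood. Thapper and \v{Z}ivn\'y \cite{TZ16} determined the families of cost functions for which it can be done exactly. Raghavendra \cite{Rag08} gave a single algorithm whose approximation guarantee is optimal for every family, assuming the unique games conjecture. Both answers can be phrased in terms of operations that combine solutions. Much less is known when the function is a black box and such operations are all that we know about it.

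\paragraph{Polymorphisms.}
A \emph{fractional operation} of arity $k$ is a probability distribution $\cP$, which we take to be rational, over maps $p:[q]^k\to[q]$. These maps act on assignments coordinate by coordinate.

\begin{definition}
A function $f:[q]^n\to\R$ \emph{admits} $\cP$, and $\cP$ is a \emph{fractional polymorphism} of $f$, if
\begin{equation}\label{eq:poly}
\E_{p\sim\cP} f\big(p(x^{(1)},\dots,x^{(k)})\big)\le \frac1k\sum_{i=1}^k f(x^{(i)})
\qquad\text{for all }x^{(1)},\dots,x^{(k)}\in[q]^n .
\end{equation}
\end{definition}

Submodularity on a lattice is the case in which $\cP$ is uniform on meet and join. For another example, take the labels $0,1,\dots,d$ with $d\ge2$. Let $a\sqcap b=a$ if $a=b$, and $a\sqcap b=0$ otherwise. Let $a\sqcup b=0$ if $a,b$ are distinct and nonzero, and $a\sqcup b=\max(a,b)$ otherwise. The functions admitting the uniform distribution on $\sqcap,\sqcup$ are called \emph{$d$-submodular}. (The usual letter is $k$, which we reserve for the arity.)

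\paragraph{Value Oracles.}
We scale $f$ to take values in $[0,1]$. An algorithm has \emph{error} $\eta$ for $\cP$ if, for every such $f$ admitting $\cP$, its output $x$ satisfies $\E f(x)\le\min f+\eta$.

Call $\cP$ \emph{measure preserving} if $p(a_1,\dots,a_k)$, for $p\sim\cP$, is always distributed as a uniformly random $a_i$. Call it \emph{transitive symmetric} if $k\ge2$ and each operation in its support is invariant under a transitive group of permutations of its arguments. The main theorem of Brown-Cohen and Raghavendra \cite{BR15} states that if $\cP$ has both properties, then error $\eps$ is achievable with $\mathrm{poly}(n,1/\eps)$ queries.

\paragraph{Approximation.}
Without these hypotheses, an arbitrarily small error may be out of reach. The natural goal is then an oracle analogue of Raghavendra's theorem: a polynomial-time algorithm, derived from $\cP$, whose error is the best possible. In the oracle model one can ask for optimality to be unconditional.

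\subsection{Our Results}

Our first theorem makes no assumption on $\cP$. It concerns algorithms that are stable under small errors in the marginal values of $f$. A \emph{$\delta$-oracle} for $f$ returns the values of $f+\zeta$, where $\zeta$ is an unknown function that changes by at most $\delta/n$ when one coordinate changes. An exact oracle is a special case.

\begin{theorem}\label{thm:stable}
For every fractional operation $\cP$ there is a constant $\gst(\cP)\in[0,1]$ such that the following hold for every $\eps>0$.
\begin{enumerate}
\item For some $\delta>0$, a randomized polynomial-time algorithm has error $\gst(\cP)+\eps$ given any $\delta$-oracle.
\item For every $\delta>0$, a randomized algorithm that has error $\gst(\cP)-\eps$ given any $\delta$-oracle must make $2^{\Omega(n)}$ queries.
\end{enumerate}
\end{theorem}

For exact oracles, the lower bound needs a hypothesis. Call $\cP$ \emph{strict} if some function $r:[q]^2\to\R$ satisfies \eqref{eq:poly} strictly, except on those inputs for which the output is distributed as a uniformly random input. The \emph{regular} operations (Definition~\ref{def:regular}) are the strict ones that have one further property. That property is automatic in arity at most three, and for a uniform distribution on $k$ fully symmetric operations of any arity $k$. The operations defining $d$-submodularity, and submodularity on any finite lattice, are regular.

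\begin{theorem}\label{thm:exact}
For every fractional operation $\cP$ there is a constant $\gamma(\cP)\in[0,\gst(\cP)]$ such that the following hold for exact oracles and every $\eps>0$.
\begin{enumerate}
\item A randomized polynomial-time algorithm has error $\gamma(\cP)+\eps$.
\item If $\cP$ is regular or measure preserving, a randomized algorithm with error $\gamma(\cP)-\eps$ must make $2^{\Omega(n)}$ queries.
\end{enumerate}
\end{theorem}

Both constants are given explicitly in Definition~\ref{def:gamma}. One would like Theorem~\ref{thm:exact} to hold with no hypothesis. Unless $\mathsf{NP}=\mathsf{RP}$ it does not, for any choice of the constant.

\begin{theorem}\label{thm:counter}
There is a fractional operation for which $O(n^2)$ exact queries suffice for error $1/15$, but no randomized polynomial-time algorithm has error $1/14$ unless $\mathsf{NP}=\mathsf{RP}$.
\end{theorem}

We compute the threshold in two cases. The first contains the setting of \cite{BR15}, and shows that exact minimization is possible there. Its structural part is essentially known from the theory of conservative valued CSPs \cite{KZ13,KTZ15}; we give a short direct proof.

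\begin{theorem}\label{thm:mp}
If $\cP$ is measure preserving, then one of the following holds.
\begin{enumerate}
\item There is a total order on $[q]$ for which every function admitting $\cP$ is submodular. These functions can be minimized exactly in strongly polynomial time, and $\gamma(\cP)=0$.
\item Every constant error below $1$ requires $2^{\Omega(n)}$ queries, and $\gamma(\cP)=1$.
\end{enumerate}
The first case holds whenever $\cP$ is transitive symmetric.
\end{theorem}

The second shows that the threshold can lie strictly between $0$ and $1$, even for symmetric operations.

\begin{theorem}\label{thm:dsub}
For $d$-submodular functions, $\gamma=\frac{d-2}{2d-2}$. Error $\gamma+\eps$ is achieved deterministically in time $\mathrm{poly}(n,d,1/\eps)$.
\end{theorem}

In Theorems~\ref{thm:stable} and~\ref{thm:exact}, $\cP$ and $\eps$ are fixed, and the exponent of the running time depends on them. We do not know whether the thresholds are computable from $\cP$, or whether $\gamma=\gst$ for all regular $\cP$. We also do not know whether a threshold as in Theorem~\ref{thm:exact} exists for every transitive symmetric $\cP$.

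\subsection{Related Work}

Oracle algorithms for exact minimization have been found one class at a time. They cover submodular functions on distributive lattices \cite{Sch00,IFF01} (see \cite{EN26} for a recent speedup), bisubmodular functions \cite{FI05}, and submodular functions on products of diamonds \cite{FKMTT22} and of modular lattices \cite{Mod26}. The question for $d$-submodular functions was raised by Huber and Kolmogorov \cite{HK12}. Tight approximation thresholds are known for particular maximization problems \cite{FMV11,BFNS15,Che26}.

Our lower bounds build on the hidden partitions of Feige, Mirrokni and Vondr\'ak \cite{FMV11} and on the symmetry gap of Vondr\'ak \cite{Von13}. The logarithmic cutoff and the quadratic correction in Section~\ref{sec:flat} come from \cite{Von13}. Ene, Vondr\'ak and Wu \cite{EVW13} related symmetry gaps to integrality gaps of linear programs. Symmetry is too strong a requirement for our purposes. A $d$-submodular function has symmetric fractional polymorphisms of all arities \cite{KTZ15}. Applying one to an orbit of minimizers gives a minimizer fixed by every permutation of the variables that preserves the function. So these permutations give no symmetry gap, although the threshold is positive for $d\ge3$.

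Our algorithm runs one online learner \cite{Zin03} for each coordinate. Online learning has been used in related ways for submodular problems \cite{HazK12,RW18}.

\subsection{Technical Overview}

Suppose that each variable has a public \emph{type} and a hidden label, drawn from a prior that depends on the type. The hidden labels form a planted solution. An algorithm that does not know them can effectively evaluate $f$ only at \emph{blind} points, where each variable is sampled according to its type. A hard instance should have large values at all blind points. Its derivatives at those points should also reveal nothing about the hidden labels. We use this first-order condition in place of symmetry.

The condition is linear in $f$, so duality applies. If no instance with a large gap satisfies it, then a linear program produces an inequality valid for all functions admitting $\cP$. Given any guess for the priors, this inequality supplies either a good solution or a linear function that separates the guess from the true minimizer. Online gradient descent shows that the second outcome cannot persist.

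Conversely, given an instance that satisfies the first-order condition, we must erase its higher-order dependence on the hidden labels near the blind points. A small Lipschitz perturbation always does this. Doing it while preserving \eqref{eq:poly} exactly is the main technical step, because one instance of \eqref{eq:poly} can involve points at many different scales.

\section{Background}

Throughout, $q\ge2$ and $\Delta$ is the simplex of distributions on $[q]$, with vertices $e_a$. We write $x^{l\gets b}$ for $x$ with coordinate $l$ set to $b$. The functions admitting $\cP$ include the constants. They are closed under nonnegative linear combinations, and under permuting, identifying and adding variables.

\paragraph{Online Learning.}
For $\ell=(\ell_1,\dots,\ell_n)$ with $\ell_l\in\R^q$, put $\ell(y)=\sum_l\ell_l(y_l)$ for $y\in[q]^n$, and $\ell(\omega)=\sum_l\langle\ell_l,\omega_l\rangle$ for $\omega\in\Delta^n$.

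\begin{fact}[\cite{Zin03}]\label{fact:ogd}
Let $\eta=\eps/(q\Lambda^2n)$ and $U=\lceil 2n/(\eps\eta)\rceil$. Start from any $\omega^1\in\Delta^n$, and let $\omega^{t+1}$ be the Euclidean projection of $\omega^t-\eta\ell^t$ onto $\Delta^n$. If all entries of all $\ell^t$ lie in $[-\Lambda,\Lambda]$, then
$\frac1U\sum_{t\le U}(\ell^t(\omega^t)-\ell^t(y))\le\eps$ for every $y\in[q]^n$.
\end{fact}

\paragraph{Slack.}
Let $I$ be the disjoint union of the \emph{inputs} $[k]$ and the \emph{outputs} $\mathrm{supp}(\cP)$. Put $\nu(i)=1/k$ for an input and $\nu(p)=-\cP(p)$ for an output. A \emph{column} is a tuple $t\in[q]^k$, which we extend to $I$ by $t(i)=t_i$ and $t(p)=p(t)$. For $C\subseteq I$ and a list of columns $t_1,\dots,t_N$, define
\[
V_C(f;t_1,\dots,t_N)=\sum_{i\in C}\nu(i)\,f\big(t_1(i),\dots,t_N(i)\big),\qquad V=V_I .
\]
Thus $f$ admits $\cP$ exactly when $V(f;\cdot)\ge0$ on all lists.

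A list is \emph{trivial} if $V(f;\cdot)$ vanishes on it for every function $f$. Sublists of trivial lists are trivial, and repeating a column makes no difference. Strictness says that some $r$ has $V(r;s,t)>0$ for all nontrivial pairs $(s,t)$. The \emph{clusters} of a list $S$ are the level sets of the map $i\mapsto(s(i))_{s\in S}$ on $I$. Note that $(S,t_1,\dots,t_N)$ is trivial if and only if $V_C(f;t_1,\dots,t_N)=0$ for all $f$ and all clusters $C$ of $S$.

\begin{definition}\label{def:regular}
$\cP$ is \emph{regular} if it is strict and has the following property. Whenever the lists $(S,t_1),\dots,(S,t_N)$ are all trivial, $V_C(f;t_1,\dots,t_N)\ge0$ for every cluster $C$ of $S$ and every $f$ admitting $\cP$.
\end{definition}

\begin{lemma}
A strict $\cP$ is regular if $k\le3$, or if $\cP$ is uniform on $k$ fully symmetric operations.
\end{lemma}
\begin{proof}
Each cluster has total weight zero, so it contains an input. If it contains only one input, then each $t_j$ is constant on it, and so $V_C=0$. For $k\le3$ at most one cluster has several inputs, and for that cluster $V_C=V\ge0$.

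In the second case, fix $C$ and a bijection from the inputs outside $C$ to the outputs outside $C$. Form $t_j'$ from $t_j$ by giving each input outside $C$ the value of its matched output. Since $(S,t_j)$ is trivial, $t'_j$ is a rearrangement of $t_j$, so it has the same outputs. The terms outside $C$ now cancel, giving $V_C(f;t_1,\dots,t_N)=V(f;t_1',\dots,t_N')\ge0$.
\end{proof}

For a finite lattice, strictness is witnessed by $r(x)=-3^{|\{y\,:\,y\le x\}|}$ on the square of the lattice. For $d$-submodularity it is witnessed by the square root of the number of nonzero coordinates.

\section{First-Order Gaps}\label{sec:gaps}

We now formalize the picture in the overview. A \emph{frame} is a finite set $T$ of types, with a rational prior $\mu_\tau\in\Delta$ of full support for each $\tau\in T$. A \emph{color} is a pair $(\tau,a)\in J=T\times[q]$, consisting of a type and a hidden label. A point $\pi\in\Pi=\Delta^J$ specifies a distribution of values for each color. Define
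\[
\bar\pi_{\tau,a}=\sum_b\mu_\tau(b)\,\pi_{\tau,b},\qquad
\xi(\pi)=\pi-\bar\pi,\qquad \pi^*_{\tau,a}=e_a .
\]
The \emph{blind} points are those in $\Sigma=\{\pi:\xi(\pi)=0\}\cong\Delta^T$, and $\pi^*$ is the \emph{planted} point. Norms are Euclidean, and derivatives are taken within the affine hull of $\Pi$. Constants in $O(\cdot)$ may depend on $\cP$ and on the frame.

\begin{definition}
Let $h:[q]^N\to[0,1]$ admit $\cP$, and let $c:[N]\to J$ use each color at most $m$ times. The polynomial $\phi(\pi)=\E h(x)$, where the $x_l\sim\pi_{c(l)}$ are independent, is a \emph{gadget of degree $m$}. Its \emph{gap} and \emph{imbalance} are
\[
\gap(\phi)=\min_{z\in\Sigma}\phi(z)-\phi(\pi^*),\qquad
\imb(\phi)=\max_{z\in\Sigma,\ \pi\in\Pi}\big|\langle\nabla\phi(z),\xi(\pi)\rangle\big| .
\]
\end{definition}

For a tangent vector $w$ we have
\begin{equation}\label{eq:deriv}
\langle\nabla\phi(z),w\rangle=\sum_{l=1}^N\sum_{b\in[q]}w_{c(l)}(b)\E_{x\sim z}h(x^{l\gets b}).
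\end{equation}
A convex combination of gadgets is a gadget, since we may put them on disjoint sets of variables. Hence $\pi\mapsto\phi(\bar\pi)$ is a gadget: it is the average obtained by redrawing each variable's hidden label from its prior.

\begin{definition}\label{def:gamma}
Let $g_T(m,K)\in[0,1]$ be the supremum of $\gap(\phi)-K\imb(\phi)$ over gadgets of degree $m$ on the frame $T$. Set
\[
\gst(\cP)=\sup_T\ \inf_{K\ge1}\ \sup_m\ g_T(m,K),\qquad
\gamma(\cP)=\sup_T\ \limsup_{m\to\infty}\ g_T(m,m^9).
\]
\end{definition}

Since $g_T$ is nonincreasing in $K$, we have $\gamma\le\gst$.

Next we extend \eqref{eq:poly} to functions on $\Pi$. A \emph{configuration} $\rho$ gives each color $j$ a distribution $\rho_j$ on columns. For $i\in I$, let $\pi^i(\rho)\in\Pi$ be the point whose $j$th block is the distribution of $t(i)$ for $t\sim\rho_j$. A function $\psi:\Pi\to\R$ \emph{admits} $\cP$ if
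\[
V(\psi;\rho):=\sum_{i\in I}\nu(i)\,\psi(\pi^i(\rho))\ge0\qquad\text{for all }\rho .
\]
Every gadget admits $\cP$. Indeed, for any $C\subseteq I$ and independent columns $t_l\sim\rho_{c(l)}$,
\begin{equation}\label{eq:lift}
\sum_{i\in C}\nu(i)\,\phi(\pi^i(\rho))=\E V_C(h;t_1,\dots,t_N).
\end{equation}

Call $\psi$ \emph{flat} if there is $s>0$ such that $\psi(\pi)=\psi(\bar\pi)$ whenever $\norm{\xi(\pi)}\le s$. Flat functions hide the planted point. The following theorem, proved in Section~\ref{sec:flat}, says that gadgets of small imbalance are close to flat functions.

\begin{theorem}[Flattening]\label{thm:flat}
Let $\phi$ be a gadget of degree $m$.
\begin{enumerate}
\item For every $\eta>0$ there is a flat $\psi$ such that $|\psi-\phi|\le\eta$ and $\psi-\phi$ is $O(\imb(\phi)+\eta)$-Lipschitz.
\item If $\cP$ is regular, $m$ is large and $\imb(\phi)\le m^{-9}$, then there is a flat $\psi$ that admits $\cP$ and satisfies $|\psi-\phi|=O(m^{-1/3})$.
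\end{enumerate}
\end{theorem}

\section{Minimization with a Value Oracle}\label{sec:alg}

We first turn the value $g_T(m,K)$ into a single linear inequality.

\begin{lemma}\label{lem:dual}
Fix $\cP$, a frame $T$ and $\eps>0$. Given integers $m,K\ge1$, one can compute in time $\mathrm{poly}(m,K)$ a distribution $\cD$ on triples $(z,z',w)$ with the following properties. The points $z,z'$ are blind, $w=\pm\xi(\pi)$ for a vertex $\pi$ of $\Pi$, and every gadget of degree $m$ satisfies
\[
\E_{\cD}\big[\phi(z)+K\langle\nabla\phi(z'),w\rangle\big]\le\phi(\pi^*)+g_T(m,K)+\eps .
\]
\end{lemma}
\begin{proof}
By adding variables, we may assume that each color is used exactly $m$ times, so $N=m|J|$. Averaging $h$ over color-preserving permutations does not change $\phi$. So we may assume that $h$ depends only on how often each value occurs in each color class. Such an $h$ is described by $\mathrm{poly}(m)$ numbers. An instance of \eqref{eq:poly} then depends only on how often each column occurs in each color class. Thus the admissible $h$ form a polytope with $\mathrm{poly}(m)$ explicit constraints.

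For a fixed gadget, the minimum over all triples of
\begin{equation}\label{eq:payoff}
\phi(z)+K\langle\nabla\phi(z'),w\rangle-\phi(\pi^*)
\end{equation}
is $\gap(\phi)-K\imb(\phi)$. By \eqref{eq:deriv}, moving every block of $z$ and $z'$ by at most $\eta$ in total variation changes \eqref{eq:payoff} by at most $3KN^2\eta$. Restricting $z,z'$ to points with denominator $\lceil3qKN^2/\eps\rceil$ therefore raises the minimum by at most $\eps$. This leaves $\mathrm{poly}(m,K)$ triples.

For each of them, \eqref{eq:payoff} is a linear form in $h$ whose coefficients are computable in polynomial time. Maximizing the minimum of these forms over the polytope is a linear program of value at most $g_T(m,K)+\eps$. The optimal dual multipliers of the triples give $\cD$.
\end{proof}

Now fix a rational $\eps\in(0,1)$ and let $M=\lceil q/\eps\rceil$. Let $T$ consist of the distributions $\tau\in\Delta$ whose entries are positive multiples of $1/M$, with $\mu_\tau=\tau$. For every $\omega\in\Delta$ there is a $\tau\in T$ with $\tau\ge(1-\eps)\omega$ entrywise, because the integers $\lfloor(1-\eps)M\omega(a)\rfloor+1$ sum to at most $M$.

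The algorithm has parameters $m\ge n$ and $K$. Let $\tilde f$ be the function returned by the oracle.

\begin{center}
\fbox{\begin{minipage}{0.93\linewidth}
Compute $\cD$ from Lemma~\ref{lem:dual}. Run the method of Fact~\ref{fact:ogd} with $\Lambda=2K$. At a state $\omega\in\Delta^n$, do the following.
\begin{enumerate}
\item For each $l\in[n]$, choose a type $\tau_l\ge(1-\eps)\omega_l$.
\item Draw $(z,z',w)\sim\cD$. Draw $x_l\sim z_{\tau_l}$ and $x'_l\sim z'_{\tau_l}$ independently for all $l$.
\item Record $x$ as a candidate.
\item Update $\omega$ using the loss $\hat\ell_l(a)=K\sum_b w_{\tau_l,a}(b)\,\tilde f\big((x')^{l\gets b}\big)$.
\end{enumerate}
Output the candidate with the smallest value of $\tilde f$.
\end{minipage}}
\end{center}

\begin{lemma}\label{lem:alg}
Given a $\delta$-oracle with $\delta\le1$, the algorithm runs in time $\mathrm{poly}(m,K)$ and has error at most $g_T(m,K)+3\eps+3K\delta$.
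\end{lemma}
\begin{proof}
Write $g=g_T(m,K)$, and condition on the state $\omega$ at some step. Let $v=\E f(x)$. Let $\ell$ be the expectation of $\hat\ell$, computed with $f$ in place of $\tilde f$. Each $w_{\tau,a}$ is a difference of two probability vectors. So the entries of $\hat\ell$ lie in $[-2K,2K]$, and those of $\E\hat\ell-\ell$ lie in $[-K\delta/n,K\delta/n]$. Also $\sum_a\tau(a)w_{\tau,a}=0$, so $\ell(\tau_1,\dots,\tau_n)=0$.

For any $y\in[q]^n$, the function $f$ with the coloring $c(l)=(\tau_l,y_l)$ defines a gadget of degree $m$. Its value at $\pi^*$ is $f(y)$. Lemma~\ref{lem:dual} and \eqref{eq:deriv} give
\begin{equation}\label{eq:sep}
v+\ell(y)\le f(y)+g+\eps\qquad\text{for all }y\in[q]^n .
\end{equation}
Write $\tau_l=(1-\eps)\omega_l+\eps\omega'_l$ with $\omega_l'\in\Delta$, so that $\eps\ell(\omega')=-(1-\eps)\ell(\omega)$. Averaging \eqref{eq:sep} over $y_l\sim\omega'_l$ gives $v+\ell(\omega')\le1+g+\eps$. Add $\eps$ times this inequality to $1-\eps$ times \eqref{eq:sep} at a minimizer $y$. The result is
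\[
v\le\min f+g+2\eps+(1-\eps)\big(\ell(\omega)-\ell(y)\big).
\]
By Fact~\ref{fact:ogd}, the expected average of $\ell(\omega)-\ell(y)$ over all steps is at most $\eps+2K\delta$. So the candidates have expected average value at most $\min f+g+3\eps+2K\delta$. Selecting by $\tilde f$ rather than $f$ costs at most $\delta$.
\end{proof}

\begin{proof}[Proof of part 1 of Theorems~\ref{thm:stable} and~\ref{thm:exact}]
For Theorem~\ref{thm:stable}, choose an integer $K$ with $\sup_m g_T(m,K)\le\gst+\eps$, and take $m=n$ and $\delta=\eps/K$. For Theorem~\ref{thm:exact}, choose $m_0$ such that $g_T(m,m^9)\le\gamma+\eps$ for all $m\ge m_0$, and take $m=\max(n,m_0)$, $K=m^9$ and $\delta=0$. Apply Lemma~\ref{lem:alg} and rescale $\eps$.
\end{proof}

\section{Query Lower Bounds}\label{sec:lower}

Fix a frame. Let $n_0\le n/|T|$ be the largest integer for which all $\mu_\tau(a)n_0$ are integers. Assign $n_0$ variables to each type, and ignore the remaining $O(1)$ variables. Choose hidden labels $y$ uniformly at random, subject to there being exactly $\mu_\tau(a)n_0$ variables of each color $(\tau,a)$.

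Let $\pi_y(x)\in\Pi$ list the empirical distributions of $x$ on the color classes. Then $\pi_y(y)=\pi^*$, and $\overline{\pi_y(x)}$ does not depend on $y$. If $\psi$ admits $\cP$, then so does $\psi\circ\pi_y$: take $\rho_j$ to be the empirical distribution of the columns of color $j$.

\begin{lemma}\label{lem:hide}
Let $\psi$ be flat. There is $c>0$ such that any randomized algorithm making at most $2^{cn}$ queries to $\psi\circ\pi_y$ outputs, with probability $1-o(1)$, a point $x$ with $\psi(\pi_y(x))\ge\min_\Sigma\psi$.
\end{lemma}
\begin{proof}
Let $s$ be the radius of flatness. For fixed $x$, Hoeffding's inequality for sampling without replacement gives $\Pr_y[\norm{\xi(\pi_y(x))}>s]\le2^{-\Omega(n)}$. Fix the algorithm's coins and run it, for at most $2^{cn}$ queries, on the function $\psi(\overline{\pi_y(x)})$. This run does not depend on $y$. If $c$ is small, then with probability $1-o(1)$ all its queries and its output satisfy $\norm{\xi(\pi_y(x))}\le s$. In that event the run on $\psi\circ\pi_y$ is identical, and the output has the value of a blind point.
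\end{proof}

\begin{proof}[Proof of part 2 of Theorem~\ref{thm:stable}]
We may assume $\gst\ge\eps$. There is a frame on which, for every $K$, some gadget satisfies $\gap(\phi)-K\imb(\phi)\ge\gst-\eps/2$. Such a gadget has $\gap(\phi)\ge\gst-\eps/2$ and $\imb(\phi)\le1/K$. Take $\psi$ from part 1 of Theorem~\ref{thm:flat} with $\eta=1/K$.

The function $f=\phi\circ\pi_y$ admits $\cP$ and takes values in $[0,1]$. Changing one coordinate moves $\pi_y(x)$ by $O(1/n)$. So for large $K$, the function $\psi\circ\pi_y$ is a $\delta$-oracle for $f$. By Lemma~\ref{lem:hide}, an algorithm with $2^{cn}$ queries has error at least $\gap(\phi)-2/K-o(1)$ for some $y$. This exceeds $\gst-\eps$ when $K$ and $n$ are large.
\end{proof}

\begin{proof}[Proof of part 2 of Theorem~\ref{thm:exact} for regular $\cP$]
We may assume $\gamma\ge\eps$. On some frame, for arbitrarily large $m$, there is a gadget of degree $m$ with $\gap(\phi)\ge\gamma-\eps/2$ and $\imb(\phi)\le m^{-9}$. Take $\psi$ from part 2 of Theorem~\ref{thm:flat}. After an increasing affine change that moves its values by $O(m^{-1/3})$, it takes values in $[0,1]$. Now $\psi\circ\pi_y$ itself admits $\cP$. By Lemma~\ref{lem:hide}, an algorithm with $2^{cn}$ queries has error at least $\gamma-\eps/2-O(m^{-1/3})-o(1)$. It remains to fix a large $m$.
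\end{proof}

The measure preserving case of Theorem~\ref{thm:exact} is contained in Theorem~\ref{thm:mp}.

\begin{remark}
Replacing $f$ by $1-f$, $\nu$ by $-\nu$ and $r$ by $-r$ leaves the arguments of Sections~\ref{sec:gaps}--\ref{sec:flat} intact. So Theorem~\ref{thm:stable}, and Theorem~\ref{thm:exact} for regular $\cP$, also hold for \emph{maximizing} functions that admit $\cP$, with their own thresholds.
\end{remark}

\section{Flattening Gadgets}\label{sec:flat}

In this section we prove Theorem~\ref{thm:flat}. Write $G(\pi)=\phi(\bar\pi)$. Every unit tangent vector is a bounded multiple of a difference of two points of $\Pi$. Therefore
\begin{equation}\label{eq:imb}
|\langle\nabla\phi(z),\xi(u)\rangle|=O(\imb(\phi))\norm u
\qquad\text{for all $z\in\Sigma$ and tangent vectors $u$.}
\end{equation}

\begin{proof}[Proof of part 1 of Theorem~\ref{thm:flat}]
On $\Sigma$, the function $\phi-G$ vanishes, and its gradient is $O(\imb(\phi))$ by \eqref{eq:imb}. So for small $s$, its gradient is at most $\Lambda=O(\imb(\phi))+\eta$ on the convex set $\norm\xi\le2s$, and $|\phi-G|\le2s\Lambda$ there. Let $\chi(u)=\min\{1,\max\{0,2-u\}\}$ and
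$\psi=\phi-\chi(\norm\xi/s)(\phi-G)$. Then $\psi$ is flat, and $\psi-\phi$ is $O(\Lambda)$-Lipschitz. Also $|\psi-\phi|\le2s\Lambda\le\eta$ for small $s$.
\end{proof}

For the rest of the section, $\cP$ is regular and $r$ witnesses its strictness.

\subsection{Trivial Lists and a Quadratic Correction}

\begin{lemma}\label{lem:flag}
A list is trivial if all pairs of its columns, equal or not, are trivial. Moreover, some column $t_0$ is constant on all of $I$.
\end{lemma}
\begin{proof}
We use induction on the length, lengths up to two being immediate. Write the list as $(S,t_1,t_2)$, where $(S,t_1)$ and $(S,t_2)$ are trivial by induction. For any $g:[q]^2\to\R$ and small $\eta>0$, both functions $r\pm\eta g$ admit $\cP$. By regularity, the numbers $V_C(r\pm\eta g;t_1,t_2)$ are nonnegative for all clusters $C$ of $S$. They sum to zero over $C$, since $(t_1,t_2)$ is trivial. So they all vanish, and $V_C(g;t_1,t_2)=0$. Hence the list is trivial.

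Next, let $a$ minimize $r(a,a)$ and put $t_0=(a,\dots,a)$. Then $V(r;t_0,t_0)\le0$. So $t_0$ is trivial, which means that all its outputs equal $a$.
\end{proof}

We describe a configuration by its masses $\rho_e$ on the \emph{entries} $e=(j,t)$ with $t\ne t_0$; the remaining mass of each color is on $t_0$. Decreasing any $\rho_e$ gives another configuration, and each $\pi^i(\rho)$ is affine in $\rho$. An entry is \emph{trivial} if its column is. Two entries \emph{conflict} if their columns form a nontrivial pair. Put
\[
B(\rho)=\sum_{e\text{ nontrivial}}\rho_e+\sum_{e,e'\text{ conflicting}}\rho_e\rho_{e'} .
\]

Let $R(\pi)=\E r(b,b')$, where $b,b'$ are independent samples from $\frac1{|T|}\sum_{\tau,a}\mu_\tau(a)\pi_{\tau,a}$. Then $R(\pi)=R(\bar\pi)$. Also $V(R;\rho)=\E V(r;s,t)$ for independent columns $s,t$ drawn from $\frac1{|T|}\sum_{\tau,a}\mu_\tau(a)\rho_{\tau,a}$. The priors have full support, and any pair containing a nontrivial column is nontrivial. So strictness gives
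\begin{equation}\label{eq:reg}
V(R;\rho)\ge c\,B(\rho)\qquad\text{for a constant }c>0 .
\end{equation}

\subsection{Gluing Gadgets Across Scales}

The next lemma says that a function which resembles some gadget on every ball almost admits $\cP$.

\begin{lemma}\label{lem:glue}
Let $0<\alpha<H$. Let $\psi:\Pi\to\R$ be twice continuously differentiable, with Hessian of norm at most $H$. Suppose that:
\begin{enumerate}
\item[(i)] some gadget $\phi_0$ satisfies $\norm{\nabla(\psi-\phi_0)}\le\alpha$ on $\Pi$;
\item[(ii)] for every $z\in\Pi$ and $w>0$, some gadget $\phi'$ satisfies
$\norm{\nabla(\psi-\phi')(\pi)-\nabla(\psi-\phi')(z)}\le\alpha w$
for all $\pi\in\Pi$ with $\norm{\pi-z}\le w$.
\end{enumerate}
Then $V(\psi;\rho)\ge-O\big((\alpha H^2)^{1/3}\big)B(\rho)$ for every configuration $\rho$.
\end{lemma}
\begin{proof}
Write $v(\rho)=V(\psi;\rho)$. Its second derivatives are $O(H)$. Below, $\partial_e$ is used only at configurations where $\rho_e$ can be increased.

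\medskip\noindent\emph{Step 1: local estimates.}
Consider a configuration $\rho'+\rho''$ with $\rho',\rho''\ge0$, supported on trivial entries. Suppose that no entry in the support of $\rho'$ conflicts with an entry in the support of $\rho'+\rho''$, and that all masses of $\rho''$ are at most $w$. We claim the following.
\begin{enumerate}
\item[(a)] $v(\rho'+\rho'')\ge-O(\alpha w^2)$.
\item[(b)] Suppose also that the whole support is free of conflicts. If $e$ is trivial and does not conflict with the support of $\rho'$, then $\partial_ev(\rho'+\rho'')\ge-O(\alpha w)$.
\item[(c)] If the whole support is free of conflicts, then $\partial_ev(\rho'+\rho'')\ge-O(\alpha)$ for every entry $e$.
\end{enumerate}

Let $S$ list the columns in the support of $\rho'$. By Lemma~\ref{lem:flag}, $(S,t)$ is trivial for $t=t_0$, for every column $t$ in the support of $\rho'+\rho''$, and for the column of $e$ in (b). Fix a cluster $C$ of $S$. The points $\pi^i(\rho')$ with $i\in C$ all equal one point $z$, and the points $\pi^i(\rho'+\rho'')$ lie in a ball of radius $O(w)$ around $z$. By (ii), on this ball
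\[
\psi=\phi'+A+D,\qquad A\text{ affine},\qquad \norm{\nabla D}=O(\alpha w),\qquad |D|=O(\alpha w^2).
\]
Consider the contributions of these three terms to $\sum_{i\in C}\nu(i)\psi(\pi^i)$. That of $A$ is zero, because each $(S,t)$ is trivial. That of $\phi'$ is nonnegative, by \eqref{eq:lift} and regularity. That of $D$ is $O(\alpha w^2)$. Summing over clusters proves (a).

In case (b), the statements about $A$ and $\phi'$ remain true when we add mass to $e$. Before any mass is added, the contribution of $\phi'$ is zero, since the whole support is a trivial list. So its derivative is nonnegative. The derivative of the contribution of $D$ is $O(\alpha w)$, which proves (b).

For (c), the function $V(\phi_0;\cdot)$ is nonnegative and vanishes at $\rho'+\rho''$. So its derivative there is nonnegative, and (i) gives the claim.

\medskip\noindent\emph{Step 2: separating scales.}
Let $\theta=(\alpha/H)^{1/3}<1$ and $B=B(\rho)$. It suffices to show that
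\begin{equation}\label{eq:goal}
v(\rho)\ge-O(H\theta+\alpha/\theta^2)\,B .
\end{equation}
If $B=0$, the support of $\rho$ is a trivial list and $v(\rho)=0$. If $B>\theta^2$, then (i) gives $v(\rho)\ge-O(\alpha)$, which implies \eqref{eq:goal}. So assume $0<B\le\theta^2$.

Let $\rho^{>u}$ denote $\rho$ with all masses at most $u$ set to zero, and put $\rho^+=\rho^{>\theta\sqrt B}$. A nontrivial entry has mass at most $B\le\theta\sqrt B$, so $\rho^+$ is supported on trivial entries. Note that two entries cannot conflict if the product of their masses exceeds $B$. Taylor's theorem gives
\begin{equation}\label{eq:taylor}
v(\rho)=v(\rho^+)+\sum_{e:\ 0<\rho_e\le\theta\sqrt B}\rho_e\,\partial_ev(\rho^+)+O(H\theta^2B).
\end{equation}
Apply (a) to $\rho^+$, with $w=\sqrt B/\theta$ and $\rho'=\rho^{>w}$. This gives $v(\rho^+)\ge-O(\alpha B/\theta^2)$.

Now fix an entry $e$ in the sum, and put $w=B/\rho_e\ge\sqrt B/\theta$. The support of $\rho^{>\theta w}$ is free of conflicts, because its masses exceed $\sqrt B$. Moreover,
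\[
\partial_ev(\rho^+)=\partial_ev(\rho^{>\theta w})+O(H\theta w).
\]
If $e$ is trivial, it conflicts with no entry of mass above $w$. So (b), with $\rho'=\rho^{>w}$, gives $\partial_ev(\rho^{>\theta w})\ge-O(\alpha w)$. If $e$ is nontrivial, then $w\ge1$, and (c) gives the same bound. In both cases $\rho_e\,\partial_ev(\rho^+)\ge-O(H\theta+\alpha)B$. Substituting into \eqref{eq:taylor} proves \eqref{eq:goal}.
\end{proof}

\subsection{Flattening for Regular Polymorphisms}

We use Markov's inequality for convex bodies \cite{Wil74}: on a fixed convex body, a polynomial $b$ of degree $N$ satisfies $\sup\norm{\nabla b}=O(N^2)\sup|b|$.

\begin{proof}[Proof of part 2 of Theorem~\ref{thm:flat}]
Write
\[
\phi=G+L+Q,\qquad\text{where }L(\pi)=\langle\nabla\phi(\bar\pi),\xi(\pi)\rangle .
\]
The function $L$ is a linear form in $\xi$ whose coefficients are polynomials of degree $O(m)$ on $\Sigma$. By \eqref{eq:imb} these coefficients are $O(m^{-9})$. Applying Markov's inequality twice, we see that $L$, its gradient and its Hessian are all $O(m^{-5})$.

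The Hessians of $\phi$ and $G$ are $O(m^2)$, and hence so is that of $Q$. Both $Q$ and $\nabla Q$ vanish on $\Sigma$. Therefore
\begin{equation}\label{eq:Q}
|Q|=O(m^2\norm\xi^2),\qquad \norm{\nabla Q}=O(m^2\norm\xi).
\end{equation}

Fix a smooth $\chi_0:\R\to[0,1]$ that equals $1$ on $(-\infty,-2]$ and $0$ on $[-1,\infty)$. Put $\kappa=m^{-7}$ and $\chi(\pi)=\chi_0(\kappa\ln\norm{\xi(\pi)})$, with $\chi=1$ on $\Sigma$. The gradient of $\chi$ is $O(\kappa/\norm\xi)$, and its Hessian is $O(\kappa/\norm\xi^2)$. Define
\[
\psi_0=G+(1-\chi)Q=\phi-L-\chi Q .
\]
This function is smooth, and it is flat because it equals $G$ where $\norm\xi\le e^{-2/\kappa}$. By \eqref{eq:Q}, its Hessian is $O(m^2)$. Since $\chi$ vanishes where $\norm\xi\ge e^{-1/\kappa}$, both $\psi_0-\phi$ and its gradient are $O(m^{-5})$. This verifies condition (i) of Lemma~\ref{lem:glue} with $\alpha=O(m^{-5})$.

For condition (ii), fix $z$ and $w$. Let $u=\max\{\norm{\xi(z)},w\}$ and $\lambda=\chi_0(\kappa\ln u)$, and take the gadget $\phi'=(1-\lambda)\phi+\lambda G$. Then
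\[
\psi_0-\phi'=F-(1-\lambda)L,\qquad\text{where }F=(\lambda-\chi)Q .
\]
The gradient of $L$ varies by $O(m^{-5}w)$ on the ball of radius $w$ around $z$. Put $\varrho=1+|\ln(\norm\xi/u)|$. Since $|\lambda-\chi|=O(\kappa\varrho)$, the bounds \eqref{eq:Q} give, away from $\Sigma$,
\[
\norm{\nabla F}=O(m^{-5}\varrho\norm\xi),\qquad \norm{\nabla^2F}=O(m^{-5}\varrho).
\]
On $\Sigma$ we have $\nabla F=0$. Let $C_0\ge1$ be at least twice the operator norm of $\xi$.
\begin{itemize}
\item If $\norm{\xi(z)}\ge C_0w$, then $\norm\xi/u\in[1/2,3/2]$ throughout the ball. So the Hessian of $F$ is $O(m^{-5})$ there.
\item Otherwise $u=O(w)$ and $\norm\xi=O(u)$ throughout the ball. So $\varrho\norm\xi=O(w)$, and $\nabla F$ itself is $O(m^{-5}w)$ there.
\end{itemize}
In both cases (ii) holds with $\alpha=O(m^{-5})$.

Lemma~\ref{lem:glue}, with $H=\Theta(m^2)$, now gives $V(\psi_0;\rho)\ge-O(m^{-1/3})B(\rho)$. By \eqref{eq:reg}, the function $\psi=\psi_0+C_1m^{-1/3}R$ admits $\cP$ for a large constant $C_1$. It is flat, and it is within $O(m^{-1/3})$ of $\phi$.
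\end{proof}

\section{Thresholds for Specific Polymorphisms}

\subsection{Measure Preserving Polymorphisms}

The proof uses a version of the graph on pairs of labels studied by Kolmogorov and \v{Z}ivn\'y \cite{KZ13}.

\begin{proof}[Proof of Theorem~\ref{thm:mp}]
Every unary function admits $\cP$, and every operation in its support returns one of its arguments. Consequently, minimizing a variable over any nonempty subset of $[q]$ preserves the property of admitting $\cP$. To see this, apply \eqref{eq:poly} to the inputs extended by their minimizers. In particular, we may fix variables.

For ordered pairs $e=(a,b)$ and $e'=(a',b')$ of distinct labels, and a binary function $h$, put
\[
h(e,e')=h(b,b')-h(b,a')-h(a,b')+h(a,a').
\]
Write $e\sim e'$ if $h(e,e')<0$ for some $h$ admitting $\cP$, and let $\bar e=(b,a)$. We identify the two labels of a pair with $0$ and $1$, in order.

The relation $\sim$ is symmetric, and is preserved by reversing both pairs. It is also transitive. Indeed, after scaling and adding unary terms, witnesses for $e\sim e'$ and $e'\sim e''$ restrict to $-xy$ and $-yz$. Then $\min_{y\in\{0,1\}}(\frac32y-xy-yz)=-\frac12xz$ witnesses $e\sim e''$.

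\medskip\noindent\emph{Case 1: no pair satisfies $e\sim\bar e$.}
If $\sim$ is empty, choose any order on $[q]$. Otherwise let $E$ be an equivalence class, and fix $e_0=(a,b)\in E$. For $e,e'\in E$ and $h$ admitting $\cP$ we have $h(e,e')\le0$, since otherwise $e'\sim e\sim\bar e'$. Let $h_0$ be a sum of witnesses for $e_0\sim e$ over all $e\in E$, and put $u(x)=h_0(b,x)-h_0(a,x)$. Then $E=\{(c,c'):u(c')<u(c)\}$.

Suppose that $u(c)=u(c')$ and $h((c,c'),e')\ne0$ for some $h$ admitting $\cP$. Choose a label $z$ with $u(z)\ne u(c)$. One of $h((c,z),e')$ and $h((z,c'),e')$ is nonzero, so $e'$ or $\bar e'$ lies in $E$. But then $(c,c')$ or $(c',c)$ lies in $E$, a contradiction.

Order the labels by decreasing $u$, breaking ties arbitrarily. We have shown that $h(e,e')\le0$ for all increasing pairs $e,e'$. This applies to every two-variable restriction of a function $f$ admitting $\cP$. On a product of chains, that is equivalent to submodularity of $f$ \cite{Top78}. A product of chains is a distributive lattice, so $f$ can be minimized in strongly polynomial time \cite{Sch00,IFF01}.

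Finally, the uniform distribution on $\min$ and $\max$ is regular, so its threshold $\gamma$ is $0$ by the regular case of Theorem~\ref{thm:exact}. Every gadget for $\cP$ is a gadget for it. Hence $\gamma(\cP)=0$.

\medskip\noindent\emph{Case 2: $e\sim\bar e$ for some $e=(a,b)$.}
Then $e\sim e$ as well. So both $yy'$ and $-yy'$, and hence all quadratic polynomials, are available on variables that range over $e$. Take $h$ admitting $\cP$ with $h(e,e)\ne0$, and put $u(x)=h(b,x)-h(a,x)$. Choose $\theta$ between the extreme values of $u$ and outside its range. The map $\sigma(x)=\mathbf 1[u(x)<\theta]$ is not constant.

For $y$ ranging over $e$, the penalty $y(u(x)-\theta)-\min\{0,u(x)-\theta\}$ differs from $h$ by unary terms. It is zero if $y=\sigma(x)$ and positive otherwise. Given $s\in\{0,1\}^n$, add large multiples of these penalties on the pairs $(y_l,x_l)$ to the quadratic $1-w+w\sum_l(y_l\oplus s_l)$, and minimize over $w,y_1,\dots,y_n\in e$. This shows that
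\[
f_s(x)=\mathbf 1\big[(\sigma(x_1),\dots,\sigma(x_n))\ne s\big]
\]
admits $\cP$. For uniformly random $s$, an algorithm with $Q$ queries finds a zero of $f_s$ with probability at most $(Q+1)2^{-n}$. This proves the lower bound. Part 1 of Theorem~\ref{thm:exact} then forces $\gamma(\cP)=1$.

The functions $f_s$ sum to a constant, so each satisfies \eqref{eq:poly} with equality. Apply this to the list of all $q^k$ columns. For every $p$ in the support of $\cP$, we obtain an index $i$ with $\sigma(p(t))=\sigma(t_i)$ for all $t$. A symmetry of $p$ must fix this index. So $\cP$ is not transitive symmetric in this case.
\end{proof}

\subsection{\texorpdfstring{$d$}{d}-Submodular Functions}

Here the linear program can be replaced by the greedy inequality for bisubmodular functions \cite{CK88}, which we rederive.

\begin{proof}[Proof of Theorem~\ref{thm:dsub}]
Put $\beta=(d-2)/d$, so that $\frac{\beta}{1+\beta}=\frac{d-2}{2d-2}$. The operation is regular. By Theorem~\ref{thm:exact}, it suffices to prove matching bounds on the achievable error.

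\medskip\noindent\emph{Upper bound.}
Run the method of Fact~\ref{fact:ogd} with $\Lambda=1$. At a state $\omega$, let $x_l$ be a most likely nonzero label under $\omega_l$. Let $\sigma_l(a)$ be $1$ for $a=x_l$, $0$ for $a=0$, and $-1$ otherwise. Then $m_l=\langle\sigma_l,\omega_l\rangle\in[-\beta,1]$. Number the coordinates so that $m_1\ge\dots\ge m_n$.

For $A\subseteq[n]$, let $F(A)$ be the value of $f$ at the point that equals $x$ on $A$ and $0$ elsewhere. Query $F([l])$ for $0\le l\le n$, put $g_l=F([l])-F([l-1])$, and use the loss $\ell_l=g_l\sigma_l$. The function $F$ is submodular. So $F(A)\ge F(\emptyset)+\sum_{l\in A}g_l$, with equality at $A=[n]$.

Let $y$ be a minimizer of $f$, and let $A_\pm=\{l:\sigma_l(y_l)=\pm1\}$. Applying \eqref{eq:poly} to $x$ and $y$ gives
\[
f(y)\ge F(A_+)+F([n]\setminus A_-)-F([n])\ge F(\emptyset)+\ell(y).
\]
Let $v$ be the least value queried during the whole run. Summation by parts gives
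\[
F(\emptyset)+\ell(\omega)=(1-m_1)F(\emptyset)+\sum_{l<n}(m_l-m_{l+1})F([l])+m_nF([n])\ge v-\beta(1-v).
\]
The inequality holds because the coefficients sum to $1$, and only the last, which is at least $-\beta$, can be negative. Averaging over the steps gives $v-\beta(1-v)\le f(y)+\eps$. Since $f(y)\ge0$, we get $v\le f(y)+\frac\beta{1+\beta}+\eps$.

\medskip\noindent\emph{Lower bound.}
There is nothing to prove for $d=2$. Let $d\ge3$ and $0<\beta'<\beta$, and choose $y\in\{1,\dots,d\}^n$ uniformly. Let $u(x)$ count the nonzero coordinates of $x$, and let $a(x)$ count those equal to $y_l$. Define
\[
u'(x)=u(x)-2a(x)+(1-\beta')n,\qquad f=\min(u,u').
\]
Checking one coordinate at a time shows that $u$ and $u'$ are $d$-submodular, and that
\[
u(x)+u'(x')\ge u(x\sqcap x')+u'(x\sqcup x').
\]
Hence $f$ is $d$-submodular. Its values lie in $[-\beta'n,n]$, and $f(y)=-\beta'n$.

Since $(1-\beta')/2>1/d$, any fixed $x$ has $f(x)=u(x)\ge0$ except with probability $2^{-\Omega(n)}$. As in Lemma~\ref{lem:hide}, finding a negative value takes $2^{\Omega(n)}$ queries. After rescaling to $[0,1]$, failing to find one means error at least $\beta'/(1+\beta')$. Now let $\beta'$ tend to $\beta$.
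\end{proof}

\subsection{A Polymorphism That Separates Queries from Time}

The idea is to force $f$ to reveal a quadratic approximation of itself, which is easy to learn but hard to minimize. We use the hardness of label cover \cite{ALMSS98,Raz98}: for some finite alphabet $A$, it is $\mathsf{NP}$-hard to distinguish bipartite projection games over $A$ of value $1$ from those of value at most $1/10$.

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
The domain is $D=A\times\{0,1\}$, so a label consists of a \emph{letter} and a \emph{bit}. We define maps $\Phi_1:D^8\to D^8$ and $\Phi_2:D^{46}\to D^{46}$. Each rewrites certain \emph{special} tuples. On every other tuple, it keeps the letters and sets all bits to $0$.
\begin{itemize}
\item The positions of $\Phi_1$ are indexed by $s\in\{0,1\}^3$. A tuple is special if its bit at $s$ is the parity of $s$, and its letter depends on at most one coordinate of $s$. On such a tuple, $\Phi_1$ flips all bits.
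\item A tuple is special for $\Phi_2$ if it consists of $16$ copies of some $(a,1)$ followed by $30$ copies of some $(a',0)$. Its image is $31$ copies of $(a,0)$ followed by $15$ copies of $(a',1)$.
\end{itemize}
Let $\cP$ choose uniformly among the $54$ coordinate functions of $\Phi_1\times\Phi_2:D^{54}\to D^{54}$. Both maps fix the tuples whose bits are all $0$. So $f$ admits $\cP$ exactly when neither map, applied coordinatewise, increases the sum of the values of $f$.

\medskip\noindent\emph{Few queries suffice.}
Let $f:D^n\to[0,1]$ admit $\cP$. Applying $\Phi_1$ to eight copies of one assignment shows that the minimum of $f$ is attained at a point $(a,\mathbf 0)$ with $a\in A^n$. Put $Q(a)=f(a,\mathbf 1)-f(a,\mathbf 0)$.

Let the points $a^s\in A^n$ form a cube in which three variables vary, each with its own coordinate of $s$. The map $\Phi_1$ gives $\sum_{s\text{ odd}}Q(a^s)\ge\sum_{s\text{ even}}Q(a^s)$. Reflecting the cube gives the reverse inequality. So all third mixed differences of $Q$ vanish. Thus $Q$ is determined by its $O(n^2)$ values within Hamming distance two of a fixed point.

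The map $\Phi_2$ gives $31f(a,\mathbf 0)+15f(a',\mathbf 1)\le16f(a,\mathbf 1)+30f(a',\mathbf 0)$ for all $a,a'\in A^n$. Equivalently,
\[
f(a,\mathbf 0)\le f(a',\mathbf 0)+Q(a)-Q(a')+Q(a)/15 .
\]
Learn $Q$, find a minimizer $a$ of $Q$ by exhaustive search, and output $(a,\mathbf 0)$. Since $Q\le1$, the error is at most $1/15$.

\medskip\noindent\emph{Polynomial time does not suffice.}
We claim that for any functions $w_{ij}:A^2\to[0,1]$, the ternary function
\[
h\big((a_1,b_1),(a_2,b_2),(a_3,b_3)\big)=\frac13\sum_{i<j}(1+b_ib_j)\,w_{ij}(a_i,a_j)+10\max(b_1,b_2,b_3)
\]
admits $\cP$. Take three tuples, and sum each term of $h$ over the positions.

The map $\Phi_1$ keeps the letters. If tuples $i$ and $j$ are both special, then $w_{ij}$ depends on at most two coordinates of $s$, so the sum of $b_ib_jw_{ij}$ is unchanged. Otherwise that sum becomes $0$. The sum of the maxima becomes $4$ if some tuple is special, in which case it was at least $4$. Otherwise it becomes $0$.

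For $\Phi_2$, consider the sum of $(1+b_ib_j)w_{ij}$. If both tuples are special, it goes from $32w_{ij}(a)+30w_{ij}(a')$ to $31w_{ij}(a)+30w_{ij}(a')$. If neither is special, it does not increase. If exactly one is special, it increases by at most $15$, since letters change in at most $15$ positions. At most two pairs are of the last kind, so the first part of $h$ increases by at most $10$. If some tuple is special, the sum of the maxima falls from at least $16$ to $15$, which pays for this. If none is special, no term increases. This proves the claim.

Given a projection game, create one variable for each left vertex. Choose the right endpoint of a random edge, and then three independent random edges at that vertex. Let $w_{ij}$ indicate that the projections along the $i$th and $j$th edges disagree. Let $f$ be $1/12$ times the expectation of $h$ on the three left endpoints. Then $f$ admits $\cP$, takes values in $[0,1]$, and can be evaluated in polynomial time.

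If the game has value $1$, then $\min f=0$. For any labeling of the left vertices, the probability that two projections agree is at most the value of the game, as we see by giving each right vertex its most frequent projection. So if the value is at most $1/10$, then $\min f\ge3/40>1/14$. By Markov's inequality for random variables, an algorithm with error $1/14$ distinguishes the two cases with one-sided error and constant success probability. If it runs in polynomial time, then $\mathsf{NP}=\mathsf{RP}$.
\end{proof}

\begin{thebibliography}{FKMTT22}\small

\bibitem[ALMSS98]{ALMSS98} S.~Arora, C.~Lund, R.~Motwani, M.~Sudan and M.~Szegedy. Proof verification and the hardness of approximation problems. \emph{J. ACM} 45 (1998).

\bibitem[BFNS15]{BFNS15} N.~Buchbinder, M.~Feldman, J.~Naor and R.~Schwartz. A tight linear time (1/2)-approximation for unconstrained submodular maximization. \emph{SIAM J. Comput.} 44 (2015).

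\bibitem[BR15]{BR15} J.~Brown-Cohen and P.~Raghavendra. Combinatorial optimization algorithms via polymorphisms. arXiv:1501.01598.

\bibitem[Che26]{Che26} S.~Chen. A tight oracle threshold for $k$-submodular maximization. arXiv:2610.26677.

\bibitem[CK88]{CK88} R.~Chandrasekaran and S.~N.~Kabadi. Pseudomatroids. \emph{Discrete Math.} 71 (1988).

\bibitem[EN26]{EN26} A.~Ene and H.~L.~Nguyen. A faster strongly polynomial time algorithm for submodular function minimization. arXiv:2610.25403.

\bibitem[EVW13]{EVW13} A.~Ene, J.~Vondr\'ak and Y.~Wu. Local distribution and the symmetry gap: approximability of multiway partitioning problems. \emph{SODA} 2013.

\bibitem[FI05]{FI05} S.~Fujishige and S.~Iwata. Bisubmodular function minimization. \emph{SIAM J. Discrete Math.} 19 (2005).

\bibitem[FKMTT22]{FKMTT22} S.~Fujishige, T.~Kir\'aly, K.~Makino, K.~Takazawa and S.~Tanigawa. Minimizing submodular functions on diamonds via generalized fractional matroid matchings. \emph{J. Combin. Theory Ser. B} 157 (2022).

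\bibitem[FMV11]{FMV11} U.~Feige, V.~Mirrokni and J.~Vondr\'ak. Maximizing non-monotone submodular functions. \emph{SIAM J. Comput.} 40 (2011).

\bibitem[HaK12]{HazK12} E.~Hazan and S.~Kale. Online submodular minimization. \emph{J. Mach. Learn. Res.} 13 (2012).

\bibitem[HuK12]{HK12} A.~Huber and V.~Kolmogorov. Towards minimizing $k$-submodular functions. \emph{ISCO} 2012.

\bibitem[IFF01]{IFF01} S.~Iwata, L.~Fleischer and S.~Fujishige. A combinatorial strongly polynomial algorithm for minimizing submodular functions. \emph{J. ACM} 48 (2001).

\bibitem[KT\v{Z}15]{KTZ15} V.~Kolmogorov, J.~Thapper and S.~\v{Z}ivn\'y. The power of linear programming for general-valued CSPs. \emph{SIAM J. Comput.} 44 (2015).

\bibitem[K\v{Z}13]{KZ13} V.~Kolmogorov and S.~\v{Z}ivn\'y. The complexity of conservative valued CSPs. \emph{J. ACM} 60 (2013).

\bibitem[Mod26]{Mod26} A polynomial time algorithm for minimizing submodular functions on modular lattices. arXiv:2612.47210.

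\bibitem[Rag08]{Rag08} P.~Raghavendra. Optimal algorithms and inapproximability results for every CSP? \emph{STOC} 2008.

\bibitem[Raz98]{Raz98} R.~Raz. A parallel repetition theorem. \emph{SIAM J. Comput.} 27 (1998).

\bibitem[RW18]{RW18} T.~Roughgarden and J.~R.~Wang. An optimal learning algorithm for online unconstrained submodular maximization. \emph{COLT} 2018.

\bibitem[Sch00]{Sch00} A.~Schrijver. A combinatorial algorithm minimizing submodular functions in strongly polynomial time. \emph{J. Combin. Theory Ser. B} 80 (2000).

\bibitem[Top78]{Top78} D.~M.~Topkis. Minimizing a submodular function on a lattice. \emph{Oper. Res.} 26 (1978).

\bibitem[T\v{Z}16]{TZ16} J.~Thapper and S.~\v{Z}ivn\'y. The complexity of finite-valued CSPs. \emph{J. ACM} 63 (2016).

\bibitem[Von13]{Von13} J.~Vondr\'ak. Symmetry and approximability of submodular maximization problems. \emph{SIAM J. Comput.} 42 (2013).

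\bibitem[Wil74]{Wil74} D.~R.~Wilhelmsen. A Markov inequality in several dimensions. \emph{J. Approx. Theory} 11 (1974).

\bibitem[Zin03]{Zin03} M.~Zinkevich. Online convex programming and generalized infinitesimal gradient ascent. \emph{ICML} 2003.

\end{thebibliography}

\end{document}
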